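\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\var}{\operatorname{var}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Invariant measures by dyadic binding]
{Invariant measures for interval maps with\\
critical points and singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ara\'ujo,
Luzzatto and Viana. An interval map with critical points and
singularities, which expands away from them and satisfies a
summability condition along its critical orbits, has finitely many
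ergodic absolutely continuous invariant probability measures, and
their basins have full measure. We assign binding periods to dyadic
scales and stop them early, which reduces the required estimates to
geometric series.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
For a smooth interval map, growth of the derivative along the critical
orbits is the basic source of absolutely continuous invariant
probability measures (\emph{acip}'s). Summability conditions on this
growth were used in \cite{NowStr91,BruStr01,BruLuzStr03}, and were
weakened to divergence of the derivative in \cite{BruRivSheStr08}.
Lorenz-like flows lead to maps which also have singularities, where
the derivative is unbounded \cite{LuzTuc99,LuzVia00}. For these maps a
passage near a singularity can offset a passage near a critical point,
so the growth of the derivative no longer controls recurrence.

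\subsubsection{Earlier work}
D\'\i az-Ordaz, Holland and Luzzatto \cite{DiaHolLuz06} constructed
acip's for such maps assuming exponential growth and slow recurrence
of the critical orbits. Ara\'ujo, Luzzatto and Viana \cite{ALV09}
replaced both assumptions by one summability condition, and theirs is
the theorem we reprove. Luzzatto and Melbourne \cite{LuzMel13} derived
statistical properties from the construction and estimates of
\cite{ALV09}. Cui and Ding \cite{CuiDin09} treated discontinuous maps
by the method of \cite{NowStr91}, but with negative Schwarzian
derivative and no singularities.

\subsubsection{Binding one scale at a time}
As in \cite{ALV09}, we build an expanding induced map with summable
variation. There, each point near a critical point $c$ is bound to the
orbit of $c$ until the two orbits separate. The set of points with a
given binding period may spread over many scales, so the distortion on
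these sets is unbounded. Most of that proof deals with the
consequences. It needs a notion of generalized distortion, a formula
for the variation in terms of it, estimates on the position of each
set, and a final summation which balances distortion against expansion
(Section~3, Lemmas~4.2 and~5.2, and Section~6 of \cite{ALV09}).

A different binding period makes these steps unnecessary. We give the
same period to all points at distance between $r/2$ and $r$ from $c$,
and stop as soon as the derivative is of size $r^{-1/4}$ or more,
without waiting for the orbits to separate. This takes $O(r^{-1/2})$
iterates, and the distortion is bounded. The critical point then
behaves like a cusp, and the sums over $r$ are geometric. The iterates
away from the critical set need no distortion estimate, because the
quantity to be bounded is submultiplicative.

We also include the classical passage from the induced map to the
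measures, which is quoted in \cite{ALV09}. Thus the proof relies only
on basic real analysis and Birkhoff's theorem. Section~\ref{s:final},
which is not needed for the Main Theorem, shows that the method also
works under a much weaker summability condition.

\subsection{Statement of results}
Let $M$ be a compact interval, scaled so that $|M|<1$, where $|\cdot|$
is Lebesgue measure. Let $\cF$ be the class of maps $f:M\to M$ with
the properties listed in Sections~\ref{C1}--\ref{C3}. The \emph{basin}
of a probability measure $\mu$ is the set of $x$ for which
$\frac1n\sum_{j<n}\delta_{f^j(x)}\to\mu$ weakly.

\begin{maintheorem}
Each $f\in\cF$ has finitely many ergodic acip's, and Lebesgue almost
every point of $M$ lies in the basin of one of them.
\end{maintheorem}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only
on $f$, and $A\approx B$ if $A\lesssim B\lesssim A$.

\subsubsection{Critical and singular points}\label{C1}
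Outside a finite set, $f$ is $C^2$ and monotone on each component,
with one-sided limits at the ends. Each side of a point of this finite
set counts as a separate point $c$, with its own value $f(c)$. Let
$\cC$ be the set of these one-sided points, $d(x)$ the distance from
$x$ to $\cC$, and $\Delta(c,r)$ the open one-sided neighbourhood of
$c$ of length $r$. Each $c\in\cC$ has an order $\ell=\ell(c)>0$,
$\ell\ne1$, such that on some $\Delta(c,r)$
\begin{equation}\label{order}
|f(x)-f(c)|\approx|x-c|^{\ell},\quad
|Df(x)|\approx|x-c|^{\ell-1},\quad
|D^2f(x)|\approx|x-c|^{\ell-2}.
\end{equation}
We call $c$ \emph{critical} if $\ell>1$ and \emph{singular} if
$\ell<1$.

\subsubsection{Expansion away from $\cC$}\label{C2}
There is $\kappa\in(0,1]$, and for each small $\delta>0$ there are
$a(\delta),\lambda(\delta)>0$, with the following property. If
$n\ge1$ and $d(f^j(x))>\delta$ for $0\le j<n$, then
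\begin{align}
|Df^n(x)|&\ge a(\delta)e^{\lambda(\delta)n},\label{exp}\\
|Df^n(x)|&\ge\kappa\quad\text{if moreover } d(f^n(x))\le\delta.
\label{kappa}
\end{align}
In particular $Df\neq0$ outside $\cC$. By \eqref{order} and
compactness there is therefore $K\ge1$ with
\begin{equation}\label{nonlin}
\frac{|D^2f(x)|}{|Df(x)|}\le\frac{K}{d(x)}
\qquad\text{for all } x\notin\cC .
\end{equation}

\subsubsection{Summability along critical orbits}\label{C3}
For a critical point $c$ of order $\ell$, put $c_n=f^n(c)$,
$d_n=d(c_n)$ and $D_n=|Df^n(c_1)|$, so that $D_0=1$. We require
\begin{equation}\tag{S}\label{S}
S(c):=\sum_{n\ge1}\frac{1}{d_n\,D_{n-1}^{1/(2\ell-1)}}<\infty .
\end{equation}
In particular $d_n>0$ for $n\ge1$, and $D_n\to\infty$. Nothing is
assumed about the orbits of singular points.

\begin{remark}
Condition $(\star)$ of \cite{ALV09} is the convergence of the same
series with the extra factor $n\log(1/d_n)$ in its $n$th term. It
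implies \eqref{S}, and the other hypotheses are the same. So the Main
Theorem contains the theorem of \cite{ALV09}.
\end{remark}

\section{The main technical theorem}

\subsection{Inducing}
For a function $\varphi$ on an interval $J$, let $\var_J\varphi$ be
its total variation and put
\[
\|\varphi\|_J=\sup\nolimits_J|\varphi|+\var_J\varphi .
\]
A \emph{piecewise map} is a map $G$ into $M$ together with a countable
family of disjoint open intervals, its \emph{branches}, which cover
$M$ mod~$0$ and on each of which $G$ is $C^2$ with $DG\ne0$. Under
such a map, $f$ for instance, null sets have null preimages. We define
\[
V(G)=\sum_{I\text{ branch of }G}\|1/DG\|_I\in(0,\infty].
\]

\begin{theorem}\label{t:induced}
For each $f\in\cF$ there is a piecewise map
$\hat f(x)=f^{\tau(x)}(x)$, with $\tau\ge1$ constant on each branch,
such that
\[
|D\hat f|\ge16,\qquad V(\hat f)<\infty,\qquad\int_M\tau\,dx<\infty .
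\]
\end{theorem}

This corresponds to Theorem~1 of \cite{ALV09}. We define $\hat f$ now,
verify its properties in Sections~\ref{s:var}--\ref{s:sum}, and deduce
the Main Theorem in Section~\ref{s:measures}.

\subsection{Definition of the induced map}
The construction depends on a small $\delta>0$ and a large integer
$q$, both fixed in Section~\ref{s:sum}.

\subsubsection{Binding}
For $c\in\cC$ and small $r>0$, let
$I(c,r)=\{x\in\Delta(c,r):|x-c|>r/2\}$. Its \emph{binding period} is
$p(c,r)=1$ if $c$ is singular, and
\begin{equation}\label{defp}
p(c,r)=\min\{n\ge1:\ r^{\ell-1}D_{n-1}\ge r^{-1/4}\}
\end{equation}
if $c$ is critical.

\subsubsection{The jump map}
Let $r_k=2^{-k}\delta$ for $k\ge0$. The intervals $I(c,r_k)$ partition
$\Delta=\bigcup_c\Delta(c,\delta)$ mod~$0$. Put $p(x)=p(c,r_k)$ on
$I(c,r_k)$ and $p(x)=1$ on $\{d>\delta\}$, and let
\[
g(x)=f^{p(x)}(x).
\]
The branches of $g$ are the intervals $I(c,r_k)$ and the interiors of
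the finitely many components of $\{d>\delta\}$.

\subsubsection{The inducing time}
We iterate $g$ until one step has been taken from $\Delta$, but at
most $q$ times. That is, $m(x)$ is the least $m\ge1$ such that
$g^{m-1}(x)\in\Delta$ or $m=q$, and
\[
\hat f(x)=g^{m(x)}(x),\qquad
\tau(x)=\sum_{0\le i<m(x)}p(g^i(x)).
\]

\begin{remark}
This last stopping rule is that of \cite{ALV09}. Binding periods on an
exponential partition of the critical neighbourhood go back to
Benedicks and Carleson \cite{BenCar85}, and appear with singularities,
under exponential hypotheses, in \cite{DiaHolLuz06}. Shen \cite{She13}
selects a preferred binding period at each scale for smooth maps under
a summability condition. Inducing was combined with bounded variation
for quadratic maps in \cite{Ryc88,You92}. What we add is that the rule
\eqref{defp} gives power-law estimates under \eqref{S} alone.
\end{remark}

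\section{Variation and distortion}\label{s:var}

We use the following elementary facts.
\begin{enumerate}
\item[(V1)] $\|\varphi\psi\|_J\le\|\varphi\|_J\|\psi\|_J$.
\item[(V2)] $\|\varphi\circ h\|_I\le\|\varphi\|_J$ if $h:I\to J$ is
monotone, and likewise for $\var$.
\item[(V3)] $\var_J\varphi=\int_J|D\varphi|\,dx$ if $\varphi$ is $C^1$.
\item[(V4)] $\sup_J|\varphi|\le\var_J\varphi+|J|^{-1}\int_J|\varphi|\,dx$.
\end{enumerate}
Both lemmas of this section are standard. For the first, compare
\cite{Ryc83}. The second is due essentially to Tsujii; see
\cite[Section~2]{She13}.

\begin{lemma}\label{l:comp}
If $G$ and $H$ are piecewise maps, then so is $G\circ H$, and
$V(G\circ H)\le V(G)V(H)$. Moreover
$\int\varphi\circ G\,dx\le V(G)\int\varphi\,dx$ for measurable
$\varphi\ge0$.
\end{lemma}

\begin{proof}
The branches of $G\circ H$ are the nonempty sets $I\cap H^{-1}(J)$,
with $I$ a branch of $H$ and $J$ a branch of $G$. By the chain rule,
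(V1) and (V2), the norm of $1/D(G\circ H)$ on such a set is at most
$\|1/DG\|_J\|1/DH\|_I$. Now sum over $I$ and $J$. For the last
assertion, change variables on each branch of $G$.
\end{proof}

\begin{lemma}\label{l:dist}
Let $c$ be critical, $n\ge0$, and $W\subset M$ an interval containing
$c_1$ such that
\[
|W|\sum_{j=1}^{n}\frac{D_{j-1}}{d_j}\le\theta:=\frac1{2eK}.
\]
Then $f^n$ is $C^2$ with $Df^n\ne0$ on $W$, and
$\|1/Df^n\|_W\le 2e/D_n$.
\end{lemma}

\begin{proof}
We prove the first assertion, together with $\var_W\log|Df^n|\le1$, by
induction. The case $n=0$ is trivial. Assume both for
$0,\dots,n-1$. For $1\le j\le n$, the interval $W_j=f^{j-1}(W)$ then
contains $c_j$ and has length at most $e|W|D_{j-1}\le d_j/2$. Hence
$d\ge d_j/2$ on $W_j$. This gives the first assertion and, by (V3) and
\eqref{nonlin},
\[
\var_W\log|Df^n|\le\sum_{j=1}^n\var_{W_j}\log|Df|
\le\sum_{j=1}^n\frac{2K|W_j|}{d_j}\le2eK\theta=1 .
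\]
This completes the induction. It follows that $1/|Df^n|\le e/D_n$ on
$W$, and so
$\var_W(1/Df^n)\le(e/D_n)\var_W\log|Df^n|\le e/D_n$.
\end{proof}

\section{Binding}\label{s:bind}

The next lemma is the only estimate that uses \eqref{S}. Let
$\alpha>0$ be the least of $1/4$ and the numbers $1-\ell(c)$ with $c$
singular.

\begin{lemma}\label{l:bind}
Let $c\in\cC$, let $r>0$ be small enough, and let $p=p(c,r)$. Then
$f^p$ is $C^2$ with $Df^p\ne0$ on $I(c,r)$, and
\[
p\lesssim r^{-1/2},\qquad
v(c,r):=\|1/Df^p\|_{I(c,r)}\lesssim r^{\alpha}.
\]
\end{lemma}

\begin{proof}
By \eqref{order} and (V3), $\|1/Df\|_{I(c,r)}\lesssim r^{1-\ell}$.
This settles the case of a singular point.

Let $c$ be critical. For $1\le j<p$, definition \eqref{defp} gives
$D_{j-1}<r^{3/4-\ell}<r^{1/2-\ell}$, and so
$D_{j-1}^{1/(2\ell-1)}<r^{-1/2}$. Since $d_j<1$, condition \eqref{S}
yields
\[
p-1\le\sum_{j=1}^{p-1}\frac1{d_j}\le S(c)\,r^{-1/2}.
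\]
Let $W$ be the closure of $f(\Delta(c,r))$. It contains $c_1$ and has
length $\lesssim r^\ell$. Therefore
\[
|W|\sum_{j=1}^{p-1}\frac{D_{j-1}}{d_j}
\lesssim r^{\ell}\cdot r^{3/4-\ell}\cdot r^{-1/2}=r^{1/4},
\]
and for small $r$ Lemma~\ref{l:dist} applies with $n=p-1$. By (V1) and
(V2),
\begin{equation}\label{vbound}
v(c,r)\le\|1/Df\|_{I(c,r)}\,\|1/Df^{p-1}\|_W
\lesssim\frac1{r^{\ell-1}D_{p-1}} .
\end{equation}
The last quotient is at most $r^{1/4}$ by \eqref{defp}.
\end{proof}

\section{Expansion and summability}\label{s:sum}

We now prove Theorem~\ref{t:induced}. By Lemma~\ref{l:bind}, $g$ is a
piecewise map for small $\delta$, and for every $c\in\cC$
\begin{equation}\label{three}
\lim_{r\to0}v(c,r)=0,\qquad
\sum_{k\ge0}v(c,r_k)<\infty,\qquad
\sum_{k\ge0}r_k\,p(c,r_k)<\infty .
\end{equation}
Whether $m(x)=n$ depends only on which of $x,\dots,g^{n-1}(x)$ lie in
$\Delta$. So $\{m=n\}$ is, mod~$0$, a union of branches of $g^n$. We
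take these, for $1\le n\le q$, as the branches of $\hat f$.

\subsection{Expansion}
Using the limit in \eqref{three}, fix $\delta$ so that
$|Dg|\ge16/\kappa$ on all branches in $\Delta$. Then fix $q$ so that
$a(\delta)e^{\lambda(\delta)q}\ge16$.

Let $x$ lie in a branch of $\hat f$ and let $m=m(x)$. The first $m-1$
steps of $g$ are steps of $f$ taken from $\{d>\delta\}$. If
$g^{m-1}(x)\in\Delta$, then $|Df^{m-1}(x)|\ge\kappa$, by \eqref{kappa}
or trivially if $m=1$, and the last step contributes at least
$16/\kappa$. Otherwise $\hat f(x)=f^q(x)$ and \eqref{exp} applies with
$n=q$. In both cases $|D\hat f(x)|\ge16$.

\subsection{Summability}
On each of the finitely many branches of $g$ outside $\Delta$, the
function $1/Df$ is $C^1$ up to the boundary. So the two series in
\eqref{three} give $V(g)<\infty$ and $\int p\,dx<\infty$. By
Lemma~\ref{l:comp},
\[
V(\hat f)\le\sum_{n=1}^{q}V(g)^n<\infty,\qquad
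\int\tau\,dx\le\sum_{i=0}^{q-1}V(g)^i\int p\,dx<\infty .
\]
This proves Theorem~\ref{t:induced}.\qed

\section{Invariant measures}\label{s:measures}

The remaining argument follows Lasota and Yorke \cite{LasYor73}, Li
and Yorke \cite{LiYor78}, and Rychlik \cite{Ryc83}.

\subsection{The Lasota--Yorke inequality}
We extend functions on $M$ by zero and write $\var=\var_{\RR}$, so
that $\sup|\varphi|\le\var\varphi$. Let $w=1/|D\hat f|\le1/16$.

Choose finitely many branches of $\hat f$ such that the others
contribute at most $1/16$ to $V(\hat f)$. Using (V3), cut the chosen
branches into finitely many open intervals $J$ with
$\var_Jw\le1/16$, and hence $\|w\|_J\le1/8$. Let $I$ range over these
intervals $J$ and the remaining branches, and define
\[
P\varphi=\sum_I\one_{\hat f(I)}\cdot(\varphi w)\circ(\hat f|_I)^{-1}.
\]
Then $\int\psi\,P\varphi\,dx=\int(\psi\circ\hat f)\,\varphi\,dx$ for
bounded measurable $\psi$ and integrable $\varphi$.

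\begin{lemma}\label{l:LY}
There is $B>0$ such that, for all $\varphi\ge0$ of bounded variation
and all $n\ge0$,
\[
\sup P^n\varphi\le\var P^n\varphi
\le(3/4)^n\var\varphi+4B\int\varphi\,dx .
\]
\end{lemma}

\begin{proof}
By (V1) and (V2), the term of $P\varphi$ indexed by $I$ has variation
at most $2\|w\|_I\|\varphi\|_I$, counting the jumps at the ends of
$\hat f(I)$. On the intervals $J$ we bound $\|\varphi\|_J$ by (V4). On
the remaining branches we use $\|\varphi\|_I\le2\var\varphi$. With
$B=\max_J1/(4|J|)$ this gives
\[
\var P\varphi\le\frac14\sum_J\Big(2\var_J\varphi
+\frac1{|J|}\int_J\varphi\,dx\Big)+\frac14\var\varphi
\le\frac34\var\varphi+B\int\varphi\,dx .
\]
Since $P$ preserves positivity and integrals, we can iterate this
inequality.
\end{proof}

\subsection{Proof of the Main Theorem}
Call a Borel set $A\subset M$ \emph{invariant} if $f^{-1}(A)=A$ up to
a Lebesgue null set. Then $\one_A\circ\hat f=\one_A$ almost
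everywhere, so
\begin{equation}\label{mass}
\int_AP^n\varphi\,dx=\int_A\varphi\,dx\qquad\text{for all }n\ge0 .
\end{equation}

\subsubsection{Finiteness}
Let $A$ be invariant with $|A|>0$. By Lebesgue's density theorem there
is an interval $U\subset M$ with $|A\cap U|\ge|U|/2>0$. For
$\varphi=\one_U/|U|$, identity \eqref{mass} gives
$1/2\le|A|\sup P^n\varphi$. Letting $n\to\infty$ in Lemma~\ref{l:LY},
we get $|A|\ge1/(8B)$.

Hence there is a partition of $M$ into invariant sets
$A_1,\dots,A_s$ of positive measure with $s$ maximal. By maximality,
\begin{equation}\label{atom}
\text{every invariant subset of $A_i$ has Lebesgue measure $0$ or $|A_i|$.}
\end{equation}

\subsubsection{Existence}
By Lemma~\ref{l:LY}, the functions $P^j\one_M$ are uniformly bounded.
So the averages $h_n=\frac1n\sum_{j<n}P^j\one_M$ have a weak-$*$ limit
point $h\ge0$ in $L^\infty(M)$. The measure $\nu=h\,dx$ is
$\hat f$-invariant, because $Ph_n-h_n\to0$ uniformly. By \eqref{mass},
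$\nu(A_i)=|A_i|$. Define
\[
\mu=\sum_{j\ge0}f^j_*\big(\nu|_{\{\tau>j\}}\big)\ \ge\ \nu .
\]
This measure is absolutely continuous, and its mass $\int\tau h\,dx$
is finite by Theorem~\ref{t:induced}. It is $f$-invariant, since
\[
f_*\mu=\sum_{j\ge1}f^j_*\big(\nu|_{\{\tau>j\}}\big)
+\sum_{j\ge1}f^j_*\big(\nu|_{\{\tau=j\}}\big)
=(\mu-\nu)+\hat f_*\nu=\mu .
\]
As $\mu(A_i)>0$, each $\mu_i=\mu|_{A_i}/\mu(A_i)$ is an acip for $f$.
It is ergodic by \eqref{atom}.

\subsubsection{Basins}
The basin of $\mu_i$ is invariant, and has full $\mu_i$-measure by
Birkhoff's theorem. It therefore meets $A_i$ in a set of positive
Lebesgue measure, and by \eqref{atom} it contains almost all of $A_i$.
So the basins of $\mu_1,\dots,\mu_s$ cover $M$ mod~$0$. Finally, the
basin of any ergodic acip has positive Lebesgue measure, and distinct
measures have disjoint basins. Hence there are no other ergodic
acip's.\qed

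\subsection{Final remarks}\label{s:final}
The closing section of \cite{ALV09} looks for a hypothesis which comes
closer to a pure growth condition when the map is smooth. Another
choice of $p(c,r)$ provides one.

\begin{theorem}\label{t:NS}
The Main Theorem remains true if \eqref{S} is replaced, for each
critical point, by the weaker condition
\begin{equation}\tag{N}\label{N}
\sum_{n\ge1}\eta_n<\infty,\qquad\text{where }
\eta_n=\big(d_n^{\,\ell-1}D_{n-1}\big)^{-1/\ell}.
\end{equation}
\end{theorem}

If all points of $\cC$ have the same order $\ell>1$, then
$\eta_n\approx D_n^{-1/\ell}$, and \eqref{N} is the condition of
Nowicki and van Strien \cite{NowStr91}. In general it is equivalent to
the first of the two conditions of \cite{CuiDin09}; see also
\cite{BruStr01}. Those papers do not allow singularities, but neither
do they assume \eqref{kappa}. We make no claim about the particular
condition $(\star\star)$ proposed in \cite{ALV09}.

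\begin{proof}
It suffices to choose $p(c,r)$, for $c$ critical, so that
Lemma~\ref{l:dist} applies to $W=\overline{f(\Delta(c,r))}$ with
$n=p(c,r)-1$, and so that \eqref{three} holds. Put $\rho_j=\eta_jd_j$,
which is summable, and $t_j=r/\rho_j$. Then
\[
r^\ell D_{j-1}/d_j=t_j^\ell,\qquad
r^{\ell-1}D_{j-1}=t_j^{\ell-1}/\eta_j .
\]
Fix $\varepsilon\in(0,1)$ with $\varepsilon|W|\le\theta r^\ell$ for
all small $r$. Let $N$ be the least integer with
$\sum_{j\le N}t_j^\ell>\varepsilon$, and let $p=p(c,r)$ maximize
$D_{p-1}$ over $1\le p\le N$. Since
$\sum_{j<p}t_j^\ell\le\varepsilon$, Lemma~\ref{l:dist} applies. As in
\eqref{vbound}, $v(c,r)\lesssim1/E$, where $E=r^{\ell-1}D_{p-1}$.

By the choice of $p$ we have $t_j^{\ell-1}\le E\eta_j$ for $j\le N$.
Therefore
\[
\varepsilon\le\sum_{j\le N}\min\{t_j^\ell,1\}
\le E\sum_{j\ge1}\eta_j\min\{t_j,t_j^{1-\ell}\},
\]
and so $v(c,r)\lesssim\sum_j\eta_j\min\{t_j,t_j^{1-\ell}\}$. This
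tends to $0$ with $r$, by dominated convergence. As $r$ runs through
the $r_k$, each $t_j$ runs through a geometric progression of ratio
$1/2$, along which the sum of $\min\{t,t^{1-\ell}\}$ is bounded in
terms of $\ell$. Hence $\sum_kv(c,r_k)\lesssim\sum_j\eta_j<\infty$.

Finally, $j<p$ implies $t_j<1$, that is, $r<\rho_j$. Thus
\[
\sum_kr_k\big(p(c,r_k)-1\big)\le\sum_j\ \sum_{k:\,r_k<\rho_j}r_k
\le2\sum_j\rho_j<\infty .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALV09}
V.~Ara\'ujo, S.~Luzzatto and M.~Viana,
\emph{Invariant measures for interval maps with critical points and
singularities}, Adv. Math. \textbf{221} (2009), 1428--1444;
arXiv:0805.2099.

\bibitem{BenCar85}
M.~Benedicks and L.~Carleson,
\emph{On iterations of $1-ax^2$ on $(-1,1)$},
Ann. of Math. \textbf{122} (1985), 1--25.

\bibitem{BruLuzStr03}
H.~Bruin, S.~Luzzatto and S.~van Strien,
\emph{Decay of correlations in one-dimensional dynamics},
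Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003), 621--646.

\bibitem{BruRivSheStr08}
H.~Bruin, J.~Rivera-Letelier, W.~Shen and S.~van Strien,
\emph{Large derivatives, backward contraction and invariant densities
for interval maps}, Invent. Math. \textbf{172} (2008), 509--533.

\bibitem{BruStr01}
H.~Bruin and S.~van Strien,
\emph{Existence of acips for multimodal maps}, in: Global Analysis of
Dynamical Systems, Institute of Physics, Bristol, 2001, 433--447.

\bibitem{CuiDin09}
H.~Cui and Y.~Ding,
\emph{Wandering intervals and absolutely continuous invariant
probability measures of interval maps}, arXiv:0912.1469.

\bibitem{DiaHolLuz06}
K.~D\'\i az-Ordaz, M.~P.~Holland and S.~Luzzatto,
\emph{Statistical properties of one-dimensional maps with critical
points and singularities}, Stoch. Dyn. \textbf{6} (2006), 423--458.

\bibitem{LasYor73}
A.~Lasota and J.~A.~Yorke,
\emph{On the existence of invariant measures for piecewise monotonic
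transformations}, Trans. Amer. Math. Soc. \textbf{186} (1973),
481--488.

\bibitem{LiYor78}
T.-Y.~Li and J.~A.~Yorke,
\emph{Ergodic transformations from an interval into itself},
Trans. Amer. Math. Soc. \textbf{235} (1978), 183--192.

\bibitem{LuzMel13}
S.~Luzzatto and I.~Melbourne,
\emph{Statistical properties and decay of correlations for interval
maps with critical points and singularities},
Comm. Math. Phys. \textbf{320} (2013), 21--35.

\bibitem{LuzTuc99}
S.~Luzzatto and W.~Tucker,
\emph{Non-uniformly expanding dynamics in maps with singularities and
criticalities}, Publ. Math. IH\'ES \textbf{89} (1999), 179--226.

\bibitem{LuzVia00}
S.~Luzzatto and M.~Viana,
\emph{Positive Lyapunov exponents for Lorenz-like families with
criticalities}, Ast\'erisque \textbf{261} (2000), 201--237.

\bibitem{NowStr91}
T.~Nowicki and S.~van Strien,
\emph{Invariant measures exist under a summability condition for
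unimodal maps}, Invent. Math. \textbf{105} (1991), 123--136.

\bibitem{Ryc83}
M.~Rychlik, \emph{Bounded variation and invariant measures},
Studia Math. \textbf{76} (1983), 69--80.

\bibitem{Ryc88}
M.~Rychlik,
\emph{Another proof of Jakobson's theorem and related results},
Ergodic Theory Dynam. Systems \textbf{8} (1988), 93--109.

\bibitem{She13}
W.~Shen,
\emph{On stochastic stability of non-uniformly expanding interval
maps}, Proc. London Math. Soc. \textbf{107} (2013), 1091--1134;
arXiv:1107.2537.

\bibitem{You92}
L.-S.~Young,
\emph{Decay of correlations for certain quadratic maps},
Comm. Math. Phys. \textbf{146} (1992), 123--138.

\end{thebibliography}

\end{document}
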